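\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{slemma}[subsubsection]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\XXbar}{{\overline{\mathcal{X}}}}

\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
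\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Ranks of Jacobians in non-abelian towers]{Ranks of Jacobians in
non-abelian towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
Let $K=\Qbar(t)$. Silverman \cite{Sil04} and Ellenberg \cite{Ell06}
asked when Mordell--Weil ranks stay bounded in a tower of function
fields. Most of the known examples concern the Kummer tower
$K(t^{1/d})$; see \cite{Shi86}, \cite{Ber08}, and \cite{Ulm13}. Ulmer
and Zarhin \cite{UZ10} proved that the Jacobian in
Theorem~\ref{thm:main} below is absolutely simple, has no constant
part, and has rank $2g$ over $K(t^{1/q})$ for every prime power $q$.
The strongest general result is due to Dolce and Tropeano \cite{DT26}:
ranks are bounded in \emph{abelian} extensions unramified outside a
\emph{fixed finite set}. They also show that neither restriction can
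be dropped in general.

Here we show that the theorem of Ulmer and Zarhin survives the removal
of both restrictions. By a \emph{$p$-extension} we mean a finite
Galois extension of $p$-power degree.

\begin{thm}\label{thm:main}
Let $g\ge2$ and let $J$ be the Jacobian of the genus $g$ curve
$$X:\quad ty^2=x^{2g+1}-x+t-1.$$
Let $k$ be a number field and let $p$ be an odd prime with
$(g,p)\ne(2,3)$. There is a finite set $\Sigma\subset k^\times$ such that
$$J(L)=J(K)\cong\Z^{2g}$$
for every $p$-extension $L/K$ whose branch points lie in
$\P^1(k)\setminus\Sigma$.
\end{thm}

The fields of \cite{UZ10} are those branched only over $0$ and
$\infty$, and their compositum has Galois group $\Z_p$. The compositum
of the fields in Theorem~\ref{thm:main} has as Galois group a free
pro-$p$ group of infinite rank. In particular every finite $p$-group
occurs, and the number of branch points is unbounded. The theorem is
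false for $p=2$. For $g=2$ it is also false for cyclic extensions of
composite degree. Both examples are in Section~\ref{ss:sharp}.

We prove two companion results. In the first the branch locus is fixed
and $p$ varies. It applies, for instance, to $S=\{0,1,\infty\}$.

\begin{thm}\label{thm:fixed}
For $J$ as above there is a finite set
$\Sigma_0\subset\Qbar\setminus\{0,1\}$ with the following property. If
$S\subset\P^1(\Qbar)\setminus\Sigma_0$ is finite, then for all but
finitely many primes $p$ we have $J(L)=J(K)$ for every $p$-extension
$L/K$ unramified outside $S$.
\end{thm}

In the second the abelian variety is arbitrary, but we allow no
branching at places of bad reduction.

\begin{thm}\label{thm:general}
Let $A$ be an abelian variety over $K$ whose $\overline K/\Qbar$-trace
is zero. For all but finitely many primes $p$, and for every number
field $k$, there is a finite set $\Sigma\subset\P^1(k)$ such that
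$A(L)=A(K)$ for every $p$-extension $L/K$ whose branch points lie in
$\P^1(k)\setminus\Sigma$.
\end{thm}

The idea of controlling a $\Z_p$-tower by a large Galois action modulo
$p$ at its bottom layer comes from Zarhin's results used in
\cite{UZ10} and from \cite{Ell06}. To treat arbitrary $p$-groups we
add two observations. First, the Galois group of the constants acts on
the \emph{lattice} $A(L)/\text{torsion}$ through a finite group, and
this restricts its eigenvalues modulo $p$ however large the rank may
be. Second, if $\gamma$ lies in an inertia group over a place of good
reduction, then $\gamma P-P$ vanishes at the ramification point. In
Theorems~\ref{thm:main} and \ref{thm:fixed} these observations bring
all points down to the Kummer tower, where we quote \cite{UZ10}.

\section{Mordell--Weil groups in $p$-extensions}\label{s:criterion}

\subsection{Notation}
From now on $p$ is odd unless stated otherwise. For $F\subset\Qbar$ we
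write $G_F=\Gal(\Qbar/F)$. We call $F$ \emph{$p$-closed} if it
contains $\mu_p$ and has no non-trivial $p$-extension. Then every
element of $F$ is a $p$-th power, and any action of $G_F$ through a
pro-$p$ group is trivial. If $k$ is a number field containing $\mu_p$,
the compositum $k(p)$ of its $p$-extensions is $p$-closed.

\subsection{Covers of the line}

\begin{slemma}\label{lem:model}
Let $F$ be $p$-closed, let $B\subset\P^1(F)$ be finite, and let $L/K$
be a $p$-extension unramified outside $B$, with group $G$. Then
$L=L_0\Qbar$ for a regular Galois extension $L_0/F(t)$ with group $G$.
The places of $L_0$ over $B$ have residue field $F$.
\end{slemma}

\begin{proof}
A rational base point gives an action of $G_F$ on the maximal pro-$p$
quotient $\Pi$ of $\pi_1(\P^1_\Qbar\setminus B)$. The Frattini
quotient of $\Pi$ is a quotient of $\mu_p^B$, on which $G_F$ acts
trivially. So $G_F$ acts on $\Pi$ through a pro-$p$ group, hence
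trivially. Therefore $\Pi\to G$ extends to $\pi_1(\P^1_F\setminus B)$,
and this defines $L_0$. The residue fields in question are
$p$-extensions of $F$.
\end{proof}

\begin{slemma}\label{lem:Faltings}
Let $k\supset\mu_p$ be a number field and let $\Omega/k(t)$ be a
finite regular Galois extension with group $\Gamma$. Let
$\Gamma^\circ$ be a normal subgroup with no quotient of order $p$.
Suppose that $\Omega^H$ has genus at least $2$ for every subgroup
$H\not\supset\Gamma^\circ$. Then for all but finitely many $b\in k$,
the image of $G_{k(p)}$ under the specialization homomorphism
$G_k\to\Gamma$ at $b$ contains $\Gamma^\circ$.
\end{slemma}

\begin{proof}
If $H$ is the image of $G_k$, then the curve with function field
$\Omega^H$ has a $k$-point over $b$. By Faltings' theorem
\cite{Fal83}, $H\supset\Gamma^\circ$ for all but finitely many $b$.
The image of $G_{k(p)}$ is normal of $p$-power index in $H$, so it too
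contains $\Gamma^\circ$.
\end{proof}

\subsection{Selmer classes}\label{ss:Selmer}
Let $A$ be an abelian variety over $F(t)$ with $A(K)[p]=0$. Let
$\Sel(A)\subset H^1(K,A[p])$ be the finite group of classes which come
from $A(K_v)/pA(K_v)$ over every completion $K_v$. If $A$ has good
reduction at $b\in\P^1(F)$, then $A(K_b)$ is divisible and
$$H^1(K_b,A[p])=\Hom(\mu_p,A_b[p]).$$
Thus the local condition at $b$ is that the class be unramified.

By inflation-restriction, a $G_F$-invariant class $c\in H^1(K,A[p])$
comes from a unique $A[p]$-torsor $Z_c$ over $F(t)$. If $b$ is as
above and $c$ is unramified at $b$, we write
$$c(b)\in H^1(F,A_b[p])$$
for the class of the fiber of $Z_c$.

\subsection{Irrational modules}
Let $V$ be a finite $\F_p[G_F]$-module. We call $V$ \emph{irrational}
if for every composition factor $W$ of $V$ there are $\sigma\in G_F$
and $n>1$ such that $\sigma$ has an eigenvalue of order $n$ on $W$,
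but has fewer than $\phi(n)$ distinct eigenvalues of order $n$ on $V$.
This property depends only on the set of composition factors of $V$.

\begin{thm}\label{thm:criterion}
Let $F$ be $p$-closed, let $A$ be an abelian variety over $F(t)$ with
$A(K)[p]=0$, and let $B\subset\P^1(F)$ be a finite set of places of
good reduction. Assume that
\begin{itemize}
\item[(i)] $G_F$ acts trivially on $\Sel(A)$;
\item[(ii)] for each $b\in B$, the map $c\mapsto c(b)$ is injective on
$\Sel(A)$;
\item[(iii)] the $G_F$-module $V_B=\bigoplus_{b\in B}A_b[p]$ is
irrational.
\end{itemize}
Then $A(L)=A(K)$ for every $p$-extension $L/K$ unramified outside $B$.
\end{thm}

\begin{proof}
Let $G=\Gal(L/K)$. Since $G$ is a $p$-group, $A(L)[p]=0$. So $A$ has
no constant part over $L$, and $A(L)$ is finitely generated by the
Lang--N\'eron theorem. Let $e$ be the order of its torsion subgroup.
Then $M=eA(L)$ is a lattice and $\Mbar=M/pM=A(L)/pA(L)$. Take $L_0$ as
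in Lemma~\ref{lem:model}. The group $G_F=\Gal(L/L_0)$ acts on $M$
through a finite quotient and commutes with $G$.

We first show that this action is trivial. We have
$\Mbar\subset H^1(L,A[p])$ and $H^1(L,A[p])^G=H^1(K,A[p])$. Places
outside $B$ split completely in $L$, so classes in $\Mbar^G$ satisfy
the Selmer condition there. Restriction to the places of $B$ gives an
exact sequence of $G_F$-modules
\begin{equation}\label{eq:residues}
0\to\Mbar^G\cap\Sel(A)\to\Mbar^G\to V_B.
\end{equation}
Let $\Mbar_n$ be the part of $\Mbar$ killed by the $n$-th power of the
augmentation ideal of $\F_p[G]$. Then $\Mbar_1=\Mbar^G$, and
$\Mbar_n=\Mbar$ for large $n$. The maps $\gamma-1$ with $\gamma\in G$
embed $\Mbar_{n+1}/\Mbar_n$ in a sum of copies of
$\Mbar_n/\Mbar_{n-1}$. Hence every composition factor of $\Mbar$ is
trivial or occurs in $V_B$.

Suppose that a composition factor $W$ of $V_B$ occurs in $\Mbar$, and
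take $\sigma$ and $n$ as provided by (iii). The characteristic
polynomial of $\sigma$ on $M$ is a product of cyclotomic polynomials.
Modulo $p$ it has a root of order $n$, so all $\phi(n)$ elements of
order $n$ in $\overline{\F}_p^\times$ are roots. They are then all
eigenvalues of $\sigma$ on $V_B$, a contradiction. It follows that the
last map in \eqref{eq:residues} is zero, so $\Mbar^G\subset\Sel(A)$.
It also follows that $G_F$ acts unipotently, hence trivially, on
$\Mbar$. By Minkowski's lemma, an automorphism of $M$ of finite order
which is trivial modulo $p$ is trivial. Thus $M\subset A(L_0)$.

Now suppose that $G$ acts non-trivially on $\Mbar$. Choose $P\in M$
whose class lies in $\Mbar_2\setminus\Mbar_1$. Since $\P^1$ is simply
connected, $G$ is generated by inertia groups. So there are a place
$w$ of $L_0$ over some $b\in B$ and an element $\gamma$ of its inertia
group such that the class $c$ of $Q=\gamma P-P$ is a non-zero element
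of $\Mbar_1\subset\Sel(A)$. The map $H^1(L_0,A[p])\to H^1(L,A[p])$ is
injective, so over $L_0$ the torsor $Z_c$ is $[p]^{-1}(Q)$. Since $w$
has residue field $F$, the class $c(b)$ is the Kummer class of
$Q(w)\in A_b(F)$. But $\gamma$ acts trivially on the fiber at $w$, so
$Q(w)=0$. This contradicts (ii).

Therefore $G$ acts trivially on $\Mbar$, and hence on $M$. If
$P\in A(L)$, then $eP\in A(K)$, so $K(P)/K$ is unramified at the
places of good reduction. It is unramified at the others because
$K(P)\subset L$. Thus $K(P)=K$.
\end{proof}

\section{Examples of irrational modules}\label{s:irrational}

Each of the three theorems needs its own verification of
hypothesis~(iii).

\subsection{The symplectic case}

\begin{slemma}\label{lem:symplectic}
Suppose that $g\ge2$ and $(g,p)\ne(2,3)$. Let $V_1,\dots,V_r$ be
symplectic spaces of dimension $2g$ over $\F_p$, with surjections
$G_F\to\Sp(V_i)$. Then $\bigoplus V_i$ is irrational.
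\end{slemma}

\begin{proof}
It suffices to treat the factor $V_1$. If $p\ge5$, take an element
$s\in\SL_2(\F_{p^2})\subset\Sp_4(\F_p)$ of order $n=(p^2+1)/2\ge13$.
If $p=3$, take $s\in\GL_3(\F_3)\subset\Sp_6(\F_3)$ of order $n=13$.
Extend $s$ by the identity to $V_1$. In both cases $n$ is odd, and the
number of eigenvalues of $s$ of order $n$ is positive and less than
$\phi(n)$.

The group $\PSp_{2g}(\F_p)$ is simple and non-abelian, and its
automorphisms are induced by symplectic similitudes. By Goursat's
lemma there is $\sigma\in G_F$ which acts on $V_1$ as $\pm s$, and
which acts as $\pm1$ on each $V_i$ whose projective representation has
a different kernel from that of $V_1$. On the remaining $V_i$ it acts
as a conjugate of $\pm s$. So $\sigma^2$ and $n$ have the required
property.
\end{proof}

\subsection{The case of a fixed abelian variety}

\begin{slemma}\label{lem:fixed}
Let $Y$ be a principally polarized abelian variety over a number field
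$k_0$. For all but finitely many $p$, the module $Y[p]$ is irrational
over $F=k(p)$, where $k=k_0(\mu_p)$.
\end{slemma}

\begin{proof}
By a theorem of Serre \cite[Th\'eor\`eme~3]{Win02}, there is $a\ge1$
such that for all $p$ the image of $G_{k_0}$ in $\GL(Y[p])$ contains
the $a$-th power of every non-zero scalar. Choose $N$ divisible by all
$n$ with $\phi(n)\le2\dim Y$.

Fix a prime $\ell$ and let $\chi$ be the $\ell$-adic cyclotomic
character. The function $\det(\sigma^{2aN}-\chi(\sigma)^{aN}\mid
V_\ell Y)$ is not identically zero on $G_{k_0}$. Otherwise it would
vanish on the Zariski closure of the image. That closure contains the
Hodge--Tate cocharacter, whose value at $z$ has eigenvalues $1$ and
$z$ and multiplier $z$. By Chebotarev's theorem there is a Frobenius
element $\varphi$, at a good place of norm $\nu$, such that the
integer $\det(\varphi^{2aN}-\nu^{aN})$ is non-zero.

Let $p$ divide neither this integer nor $\nu$, and let $h\in G_{k_0}$
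act on $Y[p]$ as $\nu^a$. By the Weil pairing,
$\sigma=\varphi^{2a}h^{-1}$ lies in $G_k$. No eigenvalue of $\sigma$
on $Y[p]$ is an $N$-th root of unity, so the order $n$ of each
satisfies $\phi(n)>\dim Y[p]$. The prime-to-$p$ part of $\sigma$ has
the same eigenvalues and lies in $G_F$.
\end{proof}

\subsection{The case of bounded dimension}\label{ss:LP}
We recall the theorem of Larsen and Pink \cite[Thm.~0.2]{LP11}. A
subgroup $\Delta\subset\GL_N(\F_p)$ has normal subgroups
$\Delta'\supset\Delta''\supset\Delta'''$ with the following
properties: $[\Delta:\Delta']$ is bounded in terms of $N$; the group
$\Delta'/\Delta''$ is a product of simple groups of Lie type in
characteristic $p$; the group $\Delta''/\Delta'''$ is abelian of order
prime to $p$; and $\Delta'''$ is a $p$-group. If $\Delta$ is
irreducible, then $\Delta'''=1$.

\begin{slemma}\label{lem:bounded}
Let $p$ be sufficiently large in terms of $N$. Let $W_1,\dots,W_r$ be
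simple $\F_p[G_F]$-modules of dimension at most $N$, and suppose that
the image $\Delta_i$ of $G_F$ in $\GL(W_i)$ has order divisible by $p$
for each $i$. Then $\bigoplus W_i$ is irrational.
\end{slemma}

\begin{proof}
Let $\Delta^+$ be generated by the elements of $p$-power order in the
image of $G_F$ in $\prod\Delta_i$. For large $p$, the image of
$\Delta^+$ in $\Delta_i$ lies in $\Delta_i'$ and maps onto
$\Delta_i'/\Delta_i''\ne1$. It centralizes $\Delta_i''$, because an
element of $p$-power order fixes each of the at most $N$ weight spaces
of $\Delta_i''$. So $\Delta^+$ is a central extension of a subdirect
product, hence of a direct product, of simple groups of Lie type in
characteristic $p$. Each such group receives a non-trivial
homomorphism from $\SL_2(\F_p)$, which is perfect with trivial Schur
multiplier. We obtain a homomorphism $\SL_2(\F_p)\to\Delta^+$ which
acts non-trivially on $W_1$.

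The simple $\F_p[\SL_2(\F_p)]$-modules are symmetric powers of the
standard one. Let $\lambda$ generate $\F_p^\times$. The eigenvalues of
$\operatorname{diag}(\lambda,\lambda^{-1})$ on $\bigoplus W_i$ are
among the $\lambda^j$ with $|j|<N$, and $\lambda$ or $\lambda^2$
occurs on $W_1$. This suffices once $\phi((p-1)/2)\ge2N$.
\end{proof}

\section{The curves of Ulmer and Zarhin}\label{s:curves}

The Jacobian $J$ has bad reduction at $0$ and $\infty$. To allow
branching there, we will apply Theorem~\ref{thm:criterion} over
$K(t^{1/q})$ with $q$ large. The point of this section is that
hypothesis (ii) need only be checked for one $q$.

\subsection{Notation}\label{ss:f}
Let $m=2g+1$ and $f=x^m-x-1$, so that $X$ is given by
$t(y^2-1)=f(x)$. Let $\alpha_1,\dots,\alpha_m$ be the roots of $f$ and
$E$ its splitting field. Then $\Gal(E/\Q)=S_m$
\cite[p.~42]{Ser92}. The letter $q$ denotes a power of $p$, and
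$K_q=K(t^{1/q})$.

The discriminant of $f$ is $\pm D$, where $D=m^m-(m-1)^{m-1}$ is prime
to $m(m-1)$. We have $xf'-mf=(m-1)x+m$. Thus for each prime
$\ell\mid D$, the reduction of $f$ has one double root and no other
multiple root. In particular each inertia group of $E/\Q$ is trivial
or generated by a transposition. The same identity shows that the $2g$
critical values of $f$ are distinct, even modulo such an $\ell$. They
are also non-zero. We call their negatives the \emph{nodal places}.
The fiber of $X$ at a nodal place is irreducible with one node, and
the other fibers over $\G_m$ are smooth.

\subsection{Monodromy}\label{ss:monodromy}
The curve $X$ is the twist by $\sqrt t$ of $y^2=f(x)+t$. Join a base
point $t_0$ to the nodal places by disjoint paths in $\C^\times$.
Along each path two roots of $f+t$ come together, tracing an arc
between two roots of $f+t_0$. The inverse image under $-f$ of the
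union of the paths is a deformation retract of $\C$, so the $2g$ arcs
form a tree. Their inverse images in the fiber over $t_0$ are the
vanishing cycles. These form a basis of its integral homology, and
those coming from adjacent arcs have intersection number $\pm1$. The
local monodromies at the nodal places are the corresponding
transvections.

Consequently these transvections act irreducibly on $J[\ell]$ for
every prime $\ell$. So $J(L)$ is torsion free whenever $L/K$ is Galois
and unramified at the nodal places. By \cite{McL67}, an irreducible
subgroup of $\Sp_{2g}(\F_p)$ generated by transvections is the whole
group. Hence the absolute Galois group of $K_q$ acts on $J[p]$ through
$\Sp_{2g}(\F_p)$.

\subsection{Points}\label{ss:points}
Let $\XX$ be the smooth affine surface $t(y^2-1)=f(x)$, $t\ne0$, and
let $\XXbar$ be its base change to $\Qbar$. It contains the disjoint
sections $P_i=(\alpha_i,1)$ and $P_i'=(\alpha_i,-1)$. Their complement
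is $\{f(x)\ne0\}\times\{y^2\ne1\}$. This has trivial Picard group, and
its units are generated by the constants, the $x-\alpha_i$, and
$y\pm1$. Since the fibers of $\XX\to\G_m$ are integral, we find
$P_i'=-P_i$ and
$$J(K)=\Pic(\XXbar)=\Big(\bigoplus\Z P_i\Big)\Big/\Z(P_1+\dots+P_m)
\cong\Z^{2g}.$$
By \cite[Thm.~1.1]{UZ10}, $J(K_q)$ has rank $2g$ too. It is torsion
free, so
\begin{equation}\label{eq:UZ}
J(K_q)=J(K).
\end{equation}

\subsection{Cohomology in the Kummer tower}\label{ss:H}
Let $H_q\subset H^1(K_q,J[p])$ be the group of classes unramified
outside $0$ and $\infty$. The N\'eron model of $J$ over $K_q$ has
connected fibers at the other places, so $H_q$ contains the Selmer
group of $J$ over $K_q$.

Let $\VV$ be the direct image of $J[p]$ on $\G_m$, and let $\LL_q$ be
the direct image of $\F_p$ under the $q$-th power map of $\G_m$. The
first higher direct image of $\mu_p$ under $\XX\to\G_m$ is $\VV$, and
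the second is zero. Therefore
$$H_q=H^1(\G_{m,\Qbar},\VV\otimes\LL_q)=H^2(\XXbar,\mu_p\otimes\LL_q).$$
The sheaf $\VV$ has no $H^0$ or $H^2$, and its Euler characteristic is
$-2g$. So $\dim H_1=2g$, and the injections of $J(K)/pJ(K)$ and of
$\Pic(\XXbar)/p$ into $H_1$ are isomorphisms. Moreover the functor
$\LL\mapsto H^1(\G_{m,\Qbar},\VV\otimes\LL)$ is exact on unipotent
local systems.

Let $\HH=\bigcup H_q$. Choose a topological generator $\gamma$ of the
Galois group of $\bigcup K_q$ over $K$, and put $\theta=\gamma-1$.
Then $H_q$ is the kernel of $\theta^q$ on $\HH$. The group $G_\Q$ acts
on $\HH$ by acting on constants and fixing the $t^{1/q}$. The subgroup
$G_{E(\mu_{p^\infty})}$ commutes with $\theta$ and is trivial on
$H_1$, so it acts unipotently on each $H_q$.

We now compute this action to first order. Identify $\mu_p$ with
$\F_p$ using $\gamma$, and let $\kappa_a$ be the Kummer character of
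$a^{1/p}$. Let $\pi_{ij}=1-(i\,j)$, where the transposition acts on
$H_1$ by permuting the cycle classes $[P_1],\dots,[P_m]$.

\begin{slemma}\label{lem:first-order}
For $\sigma\in G_{E(\mu_{p^\infty})}$ and $c\in\ker\theta^2$ we have,
with a fixed sign,
$$(\sigma-1)c=\pm\Big(\sum_{i<j}\kappa_{\alpha_i-\alpha_j}(\sigma)\,
\pi_{ij}-\kappa_4(\sigma)\Big)\theta c.$$
\end{slemma}

\begin{proof}
Work over $E'=E(\mu_{p^\infty})$. The kernel of $\theta^2$ on $\LL_p$
is an extension of $\F_p$ by $\F_p$ whose class is, up to sign, the
Kummer class $(t)$. Since $\XXbar$ is an affine surface, the
Hochschild--Serre spectral sequence gives a map
$H^3(\XX,\F_p)\to H^1(E',H_1)$, compatible with connecting
homomorphisms. If $\theta c=[P_i]$, then up to sign this map sends
$[P_i]\cup(t)$ to $\sigma\mapsto(\sigma-1)c$. It sends $[P_j]\cup(a)$
to $\pm\kappa_a[P_j]$ for constant $a$.

Consider the symbol $(x-\alpha_i)\cup(y-1)$. Up to factors $-1$, which
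are $p$-th powers, its residues are $2t/f'(\alpha_i)$ along $P_i$,
$\alpha_i-\alpha_j$ along $P_j$ for $j\ne i$, and $1/2$ along $P_i'$.
By the Gysin sequence their images in $H^3(\XX,\F_p)$ sum to zero.
Since $[P_i']=-[P_i]$ and
$f'(\alpha_i)=\prod_{j\ne i}(\alpha_i-\alpha_j)$, this says
$$[P_i]\cup(t)=\sum_{j\ne i}([P_i]-[P_j])\cup(\alpha_i-\alpha_j)
-[P_i]\cup(4).$$
The lemma follows by linearity.
\end{proof}

The description of $\HH$ and the lemma hold, with the same proofs, for
any monic polynomial of degree $m$ in characteristic zero with $2g$
distinct non-zero critical values.

\begin{slemma}\label{lem:elements}
Let $k\supset E$ be a number field. There is a power $q_0$ of $p$ such
that for each $i\ne j$ some $\sigma\in G_{k(\mu_{p^\infty})}$ satisfies
$$(\sigma-1)c=\pi_{ij}\theta^{q_0}c\qquad
\text{for all }c\in\ker\theta^{q_0+1}.$$
If $p>[k:E]$ and $D$ is not a $p$-th power, we may take $q_0=1$.
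\end{slemma}

\begin{proof}
Suppose that an automorphism $\tau$ of $\HH$ commutes with $\theta$
and satisfies
\begin{equation}\label{eq:tau}
\tau-1=\pi_{ij}\theta\quad\text{on }\ker\theta^2.
\end{equation}
By induction, $(\tau-1)^n=\pi_{ij}^n\theta^n$ on $\ker\theta^{n+1}$.
Since $\pi_{ij}^2=2\pi_{ij}$, we get $\tau^q-1=\pi_{ij}\theta^q$ on
$\ker\theta^{q+1}$. The closed group generated by $\tau$ is pro-$p$.
So it suffices to find such a $\tau$ with a positive power induced by
$G_{E(\mu_{p^\infty})}$. For the last assertion it suffices that
$\tau$ itself be so induced.

Suppose first that $p\nmid v_\ell(D)$ for some prime $\ell$. Each
prime of $E$ over $\ell$ divides exactly one of the differences
$\alpha_i-\alpha_j$ with $i<j$, and does so to an order prime to $p$.
By conjugation, every difference arises in this way. At a prime over
$2$ the differences are units and $2$ is a uniformizer. An element of
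$E$ which becomes a $p$-th power in $E(\mu_{p^\infty})$ has all its
valuations divisible by $p$. Hence the characters
$\kappa_{\alpha_i-\alpha_j}$ and $\kappa_4$ of
$G_{E(\mu_{p^\infty})}$ are independent, and
Lemma~\ref{lem:first-order} gives $\tau$.

Suppose now that $D$ is a $p$-th power. Then $D$ has a prime factor
$\ell\ne p$. Otherwise $p^p\le D<m^m$, so $p<m$. By
Section~\ref{ss:f} the discriminant of $\Q(\alpha_1)$ would divide
$p$, contradicting Minkowski's lower bound $(\pi/3)(3\pi/4)^{m-1}$.

Choose a prime of $E$ over $\ell$ dividing $\alpha_i-\alpha_j$, and
let $R$ be the completed strict henselization of its local ring. Let
$x_0\in R$ be the critical point of $f$ congruent to $\alpha_i$. Then
$-f(x_0)=s_0^2$ with $s_0\ne0$ in the maximal ideal. The polynomial
$f_s=f+s_0^2-s^2$ splits over $R[[s]]$. The difference of its $i$-th
and $j$-th roots is $s$ times a unit, and the other differences are
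units.

Over $T=\Spec R[[s]][1/s]$, the points $0$, $\infty$, and the nodal
places for $f_s$ are disjoint sections of $\P^1$. The $p$-torsion of
the corresponding Jacobian is lisse away from them and tame along
them. So the groups $H_q$ are the stalks of lisse sheaves on $T$
\cite[\S4.7]{Kat80}. The group $\pi_1(T)$ commutes with $\theta$ and
acts trivially on $H_1$, so it acts through its maximal pro-$p$
quotient. By Abhyankar's lemma this is $\Z_p$, corresponding to the
$p$-power roots of $s$. Lemma~\ref{lem:first-order} at the generic
point shows that a generator $\tau$ satisfies \eqref{eq:tau}. At the
point $s=s_0$ we recover $f$. There the Galois group of the fraction
field of $R$, which maps to $G_{E(\mu_{p^\infty})}$, has open image in
$\Z_p$ because $s_0$ is not a unit. So it induces a positive power of
$\tau$.
\end{proof}

\begin{thm}\label{thm:Kummer}
Let $k\supset E(\mu_p)$ be a number field, let $F=k(p)$, and let $q_0$
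be as in Lemma~\ref{lem:elements}. Let $B\subset k^\times$ be a finite
set of non-nodal places. Assume that $\bigoplus_{b\in B}J_b[p]$ is an
irrational $G_F$-module, and that for every $u\in F$ with
$u^{q_0}=b\in B$ the specialization map
$$H_{q_0}\to H^1(F,J_b[p]),\qquad c\mapsto c(u),$$
is injective. Then $J(L)=J(K)$ for every $p$-extension $L/K$
unramified outside $B\cup\{0,\infty\}$.
\end{thm}

\begin{proof}
The group $G_F$ acts unipotently, hence trivially, on each $H_q$, so
the specialization maps are defined. We claim that they are injective
at every level $q$. Fix $b\in B$ and a compatible system
$\mathbf u=(b^{1/q})$ of roots, which all lie in $F$. The kernel $N$
of the resulting map $\HH\to H^1(F,J_b[p])$ is stable under
$G_{k(\mathbf u)}$. Suppose that $N\ne0$. Choose $0\ne c\in N$ with
$\theta^rc=0$ and $r$ minimal. By hypothesis $r>q_0$. Put
$$c'=\theta^{r-1-q_0}c\qquad\text{and}\qquad
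z=\theta^{r-1}c=\sum z_i[P_i]\ne0.$$

Let $\Delta$ be the subgroup of $G_{k(\mu_{p^\infty})}$ acting
trivially on $H_{q_0}$. Then $\sigma\mapsto(\sigma-1)c'$ is a
homomorphism $\Delta\to H_1$. By Lemma~\ref{lem:elements}, its image
contains every $\pi_{ij}z=(z_i-z_j)([P_i]-[P_j])$. The $z_i$ are not
all equal and $m\ge5$, so this image has dimension at least $2$. On
the other hand $k(\mu_{p^\infty},\mathbf u)/k(\mu_{p^\infty})$ is
procyclic. So some $\sigma\in\Delta$ fixes $\mathbf u$ and moves $c'$.
Then $(\sigma-1)c$ is a non-zero element of $N$ killed by
$\theta^{r-1}$, a contradiction. This proves the claim.

Given $L$, take $q\ge[L:K]$. Then $LK_q/K_q$ is a $p$-extension
ramified only over the $q$-th roots of elements of $B$.
Theorem~\ref{thm:criterion} applies to $J$ over $F(t^{1/q})$ and gives
$J(LK_q)=J(K_q)$. Now use \eqref{eq:UZ}.
\end{proof}

\section{Bounded ranks}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
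We may assume that $k\supset E(\mu_p)$. Let $F$ and $q_0$ be as in
Theorem~\ref{thm:Kummer} and put $V=J[p]$. Let $\widetilde K$ be the
smallest extension of $K_{q_0}$ which splits $V$ and the torsors $Z_c$
for $c\in H_{q_0}$. It is Galois over $K$. Put
$$\Gamma=\Gal(\widetilde K/K)\qquad\text{and}\qquad
\Gamma^\circ=\Gal(\widetilde K/K_{q_0}).$$
By Section~\ref{ss:monodromy}, $\Gamma^\circ$ is an extension of
$\Sp(V)$ by a sum $U$ of copies of $V$. So it has no quotient of order
$p$. A generator $\tau$ of inertia at a nodal place lies in
$\Gamma^\circ$, maps to a transvection, and has $p$-power order.

\begin{slemma}\label{lem:fixedpoints}
In a non-trivial transitive action of $\Gamma^\circ$, the proportion
of points fixed by $\tau$ is at most $1/p$.
\end{slemma}

\begin{proof}
The proportion does not decrease on passing to a quotient, so we may
assume that the action is primitive. Then $U$ acts transitively or
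trivially. In the first case the set is a torsor under a non-zero
quotient $U'$ of $U$. The fixed set is empty or a torsor under
$(U')^\tau$, which has index at least $p$.

In the second case the set is $\Sp(V)/H$ for a proper subgroup $H$.
The proportion in question is that of the lines in $V$ whose group of
transvections lies in $H$. By \cite{McL67}, these transvections
preserve a subspace $0\ne W\ne V$, so the lines lie in $W\cup W^\perp$.
This set is a hyperplane or a union of two subspaces of codimension at
least $2$. Its lines have proportion less than
$\max(1/p,2/p^2)=1/p$.
\end{proof}

Let $H\not\supset\Gamma^\circ$ be a subgroup of index $n$ in $\Gamma$.
Since $\Gamma^\circ$ is normal, all its orbits on $\Gamma/H$ are
non-trivial. So each of the $2g$ elements $\tau$ moves at least
$(1-1/p)n$ points, in cycles of length at least $p$. By the
Riemann--Hurwitz formula, the genus $g_H$ of $\widetilde K^H$ satisfies
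$$2g_H-2\ge n\big(-2+2g(1-1/p)^2\big)>0,$$
where the last inequality holds because $(g,p)\ne(2,3)$.

Choose a number field $k'\supset k$ over which $\widetilde K$ has a
regular Galois model that contains $t^{1/q_0}$ and splits $V$ and the
$Z_c$. Let $\Sigma$ consist of those $b\in k^\times$ which are nodal
or which are exceptions to Lemma~\ref{lem:Faltings} for this model.
For any other $b\in k^\times$, the image in $\Gamma$ of
$G_{k'(p)}\subset G_F$ contains $\Gamma^\circ$. Hence $G_F$ acts on
$J_b[p]$ through the full symplectic group. It also has no fixed point
on any fiber over $b$ of a torsor $Z_c$ with $c\ne0$. By
Lemma~\ref{lem:symplectic}, every finite
$B\subset k^\times\setminus\Sigma$ satisfies the hypotheses of
Theorem~\ref{thm:Kummer}. Together with Section~\ref{ss:points}, this
proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}
Let $\Sigma_0$ consist of the nodal places and those other
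$b\in\Qbar^\times$ for which $J(K)\to J_b(\Qbar)$ is not injective.
Barroero and Capuano \cite[Thm.~1.1]{BC20} prove the following. Let an
irreducible curve lie in an abelian scheme over a curve, all defined
over $\Qbar$, and suppose that it lies in no proper subgroup scheme,
even after finite base change. Then it has only finitely many points
on flat subgroup schemes of codimension at least $2$. Since
$\End(J_{\overline K})=\Z$ by \cite[\S5.1]{UZ10}, this applies to the
section $(P_1,\dots,P_{2g})$ of $J^{2g}$. A linear relation defines a
subgroup scheme of codimension $g\ge2$, so $\Sigma_0$ is finite.

We check that $1\notin\Sigma_0$. The fiber $y^2=x^m-x$ is smooth. If
$\zeta$ has order $4g$, then $(x,y)\mapsto(\zeta^2x,\zeta y)$ has $2g$
distinct eigenvalues on its $H^1$. So the torsion points of $J_1$ are
defined over abelian extensions of $\Q(\zeta)$. Since $S_m$ is not
solvable, $P_1$ specializes to a point of infinite order. The kernel
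of specialization is $G_\Q$-stable and $J(K)\otimes\Q$ is irreducible,
so the kernel is zero.

Given $S$, put $B=S\setminus\{0,\infty\}$, $k_0=E(B)$,
$k=k_0(\mu_p)$, and $F=k(p)$. Let $p$ be large. By
Lemma~\ref{lem:elements} applied to $k_0$, we may take $q_0=1$. By
Lemma~\ref{lem:fixed}, $\bigoplus_{b\in B}J_b[p]$ is irrational, and
in particular $J_b(F)[p]=0$. Suppose that $P\in J(K)$ and $P(b)=pQ$
with $Q\in J_b(F)$. Then $Q$ is unique and $F/k_0$ is Galois, so
$Q\in J_b(k_0)$. For large $p$ the finitely generated group
$J_b(k_0)/J(K)$ has no $p$-torsion, whence $P\in pJ(K)$. Thus
specialization is injective on $H_1=J(K)/pJ(K)$, and
Theorem~\ref{thm:Kummer} applies. \qed

\subsection{Proof of Theorem~\ref{thm:general}}
Put $V=A[p]$. Recall that a finite group is \emph{$p$-solvable} if its
non-abelian composition factors have order prime to $p$. We first show
that for large $p$, the absolute Galois group of $K$ does not act on
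any composition factor of $V$ through a $p$-solvable group.

By Section~\ref{ss:LP}, such a group would have an abelian subgroup of
bounded index. The topological fundamental group of the locus of good
reduction is finitely generated. So it would have a subgroup of finite
index, independent of $p$, whose commutator subgroup $C$ acts
trivially on that factor. On the other hand, the connected algebraic
monodromy group of $A$ is semisimple, and it has no invariants because
the trace is zero \cite[4.1.2, 4.2.9, 4.4.3]{Del71}. Hence the
rational homology of a fiber is a semisimple $C$-module with no
trivial factor. Some element of the augmentation ideal of $\Z[C]$
therefore acts on it as a non-zero integer. For $p$ prime to this
integer, $V$ has no trivial composition factor under $C$. This proves
our assertion, and shows that $A(K)[p]=0$.

Let $\widetilde K$ be the splitting field over $K$ of $V$ and of the
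torsors $Z_c$ for $c\in\Sel(A)$. Its Galois group $\Gamma$ is an
extension of a subgroup of $\GL(V)$ by a $p$-group. Let $\Gamma^\circ$
be the smallest normal subgroup with $p$-solvable quotient. It has no
non-trivial $p$-solvable quotient itself. By the previous paragraph
and Clifford's theorem, $V$ has no trivial composition factor under
$\Gamma^\circ$.

If $H\not\supset\Gamma^\circ$, the monodromy group of
$\widetilde K^H/K$ is not $p$-solvable. For large $p$ it then has a
composition factor of Lie type in characteristic $p$, by
Section~\ref{ss:LP}. Frohardt and Magaard \cite{FM01} proved that,
apart from cyclic and alternating groups, only finitely many simple
groups are composition factors of monodromy groups of covers of $\P^1$
of a given genus. So for large $p$, the field $\widetilde K^H$ has
genus at least $2$.

Fix such a $p$. Enlarge $k$ so that it contains $\mu_p$, $A$ is
defined over $k(t)$, $G_k$ acts trivially on $\Sel(A)$, and
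$\widetilde K$ has a regular Galois model over $k$ splitting $V$ and
the $Z_c$. Put $F=k(p)$. Let $\Sigma$ consist of $\infty$, the
$k$-rational places of bad reduction, and the exceptions to
Lemma~\ref{lem:Faltings}. For $b\in k\setminus\Sigma$, the image of
$G_F$ in $\Gamma$ contains $\Gamma^\circ$.

Since $V^{\Gamma^\circ}=0$, a fixed point of $\Gamma^\circ$ on $Z_c$
is unique, hence fixed by $\Gamma$, and this forces $c=0$. So
hypothesis (ii) of Theorem~\ref{thm:criterion} holds at $b$. The image
of $G_F$ on each composition factor of $A_b[p]$ is not $p$-solvable,
so it has order divisible by $p$. Lemma~\ref{lem:bounded} gives
hypothesis (iii) for every finite $B\subset k\setminus\Sigma$, and
Theorem~\ref{thm:criterion} completes the proof. \qed

\subsection{Two counterexamples}\label{ss:sharp}
Let $a\in\Q$ be such that $-f(a)$ is not a nodal place. The field
$L=K(\sqrt{t(t+f(a))})$ is branched only over $0$ and $-f(a)$, and $X$
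has a point over $L$ with $x=a$ which is not defined over $K$. Since
$J(L)$ is torsion free, its rank exceeds $2g$. So for $p=2$ no finite
set $\Sigma$ will do.

Now let $g=2$. The rank formula \cite[Thm.~4.3 and \S5.1]{UZ10} gives
$$\rk J(K(t^{1/6}))=4+\rk\Hom(J_f,J_0)^{\mu_6},$$
where $J_f$ and $J_0$ are the Jacobians of $z^6=x^5-x-1$ and
$w^6=y^2-1$. By \cite[Thm.~1.1]{UZ10}, the parts coming from the
covers of degree $2$ and $3$ contribute nothing. The remaining parts
have differentials $x^i\,dx/z^5$ ($0\le i\le3$) and $dy/w^5$, and
$\mu_6$ acts on all of these by the same character. So these parts are
equivariantly isogenous to $E_0^4$ and $E_0$, where
$E_0=\C/\Z[\mu_6]$. Hence
$$\rk J(K(t^{1/6}))=4+8=12.$$
Thus for $g=2$ the theorem of Ulmer and Zarhin does not extend to all
layers of the Kummer tower.

\subsection{What is not proved}
The set $\Sigma$ comes from Faltings' theorem and is not effective. We
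do not know whether it can be taken to consist of nodal places only,
or whether Theorem~\ref{thm:main} holds for $(g,p)=(2,3)$. Nor have we
decided whether, for $g\ge3$, the rank of $J(K(t^{1/d}))$ is $2g$ for
every composite $d$.

\end{document}
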